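\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand*{\HH}{\mathcal{H}}
\newcommand*{\Quat}{\mathbb{H}}
\newcommand*{\Poly}{\mathcal{O}}
\newcommand*{\Corep}{\mathbf{Corep}}
\newcommand*{\red}{\mathsf{r}}
\newcommand*{\dd}{\mathbf{d}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fix}{Fix}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Non-amenability of discrete quantum permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of Voigt's theorem that the finite dimensional quantum
permutations of a set with at least four elements form a non-amenable discrete quantum group.
The argument consists in counting invariant vectors in the tensor powers of a single magic unitary,
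built from the quaternion $i+j+k$.
\end{abstract}

\maketitle

\section{Introduction}

Wang's compact quantum group $S_n^+$ is defined in terms of a universal magic unitary matrix
\cite{Wang}. Finite dimensional magic unitaries can be tensored with one another, and Voigt
\cite{Voigt} used the resulting tensor category to define a discrete quantum group $\Sigma_n^+$,
together with analogues $\Sigma^+(X) \subset \Sym^+(X)$ for an arbitrary set $X$. An introduction
to this circle of ideas can be found in \cite{VoigtNotes}. For $n \leq 3$ one only recovers the
symmetric groups. However, Theorem 5.6 in \cite{Voigt} shows that $\Sigma_4^+$ is non-amenable, and
hence so is $\Sigma^+(X)$ whenever $X$ has at least four elements.

The proof in \cite{Voigt}, which is the only one we are aware of, rests on the structure theory of
$S_4^+$. It starts from the isomorphism $S_4^+ \cong SO_{-1}(3)$ and the faithfulness of the Pauli
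matrix model \cite{BanicaBichon}, \cite{BanicaCollins}. These results are used to sort all
irreducible quantum permutations of four points into packets indexed by double cosets in $SO(3)$.
After computing fusion rules, one applies Kyed's F{\o}lner criterion \cite{Kyed} and transports
F{\o}lner sets to a subgroup of $SO(3)$ containing a free group.

The purpose of this note is to give a direct proof which needs none of these steps. We write down
one self-conjugate quantum permutation $\sigma$ of four points, of dimension $4$, and show that the
space of invariant vectors in $\sigma^{\otimes n}$ has dimension at most $(2\sqrt{3})^n$. Since
$2\sqrt{3} < 4$, the easy half of Kesten's criterion then rules out amenability. The estimate comes
down to the identities
\begin{equation} \label{eqq}
q^2 = -3, \qquad qe + eq = -2 \quad \text{for } e \in \{i,j,k\}
\end{equation}
satisfied by the quaternion $q = i+j+k$. Apart from the definitions, we only quote the basic
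properties of characters and the Haar state.

Several of the ideas involved are well known. Our $\sigma$ belongs to the family of Pauli magic
unitaries of Banica-Moroianu \cite{BanicaMoroianu} and Banica-Collins \cite{BanicaCollins}, which
is also the family used by Voigt. Alternating products like the words $w_\dd$ below occur in the
fusion rule \cite[Lemma 5.5]{Voigt} and in a spectral computation of Banica-Nechita
\cite[Proposition 4.2]{BanicaNechita}, and Lemma \ref{lemfix} can be regarded as a weak form of these
results. The use of divisibility by $3$ to control products of rotations goes back to
\'Swierczkowski \cite{Swierczkowski}, see also \cite{Stewart}. Our count is modelled on the
factorisation of integral quaternions underlying the work of Lubotzky-Phillips-Sarnak \cite{LPS},
and $2\sqrt{3}$ is Kesten's value for the norm of the adjacency operator of the $4$-regular tree
\cite{Kesten}. The proof does not rely on any of these results.

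The note has three further sections. Section \ref{secprelim} recalls the definitions and the part of
Kesten's criterion that we need. In section \ref{secsigma} we construct $\sigma$ and bound its
invariant vectors by a number of words. These words are counted in section \ref{secmain}, which
leads to the theorem.

\section{Preliminaries} \label{secprelim}

Our terminology follows \cite{Voigt}. A \emph{quantum permutation} $\sigma = (\HH,u)$ of a set $X$
is a family $(u_{xy})_{x,y \in X}$ of projections on a Hilbert space $\HH$ such that each row and
each column consists of mutually orthogonal projections with sum $1$. We only consider finite
dimensional $\HH$, and we put $\dim(\sigma) = \dim(\HH)$. Intertwiners are linear maps which
intertwine corresponding entries. The tensor product of $(\HH,u)$ and $(\HH',u')$ has the entries
$\sum_z u_{xz} \otimes u'_{zy}$, and the tensor unit is $(\mathbb{C},(\delta_{xy}))$. The conjugate
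$\overline{\sigma}$ acts on $\overline{\HH}$, its $(x,y)$-entry being
$\overline{\xi} \mapsto \overline{u_{yx}\xi}$.

In this way one obtains a rigid $C^*$-tensor category with a fiber functor to Hilbert spaces, and
$\Sym^+(X)$ is the discrete quantum group attached to it by Tannaka-Krein duality. The quantum
permutations with $u_{xy} = \delta_{xy}1$ for all but finitely many pairs $(x,y)$ define the quantum
subgroup $\Sigma^+(X)$. We write $\Sigma_n^+ = \Sigma^+(\{1,\dots,n\})$.

Let $G$ be a discrete quantum group with compact dual $\hat{G}$, and let $\Corep(G)$ be the category
of finite dimensional unitary representations of $\hat{G}$. For $t \in \Corep(G)$ we denote by
$\Fix(t)$ the space of invariant vectors, that is, of intertwiners from the tensor unit to $t$.
For a quantum permutation $\sigma = (\HH,u)$ this reads
$$
\Fix(\sigma) = \{\xi \in \HH \mid u_{xy}\xi = \delta_{xy}\xi \text{ for all } x,y \in X\}.
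$$
The Hopf $*$-algebra $\Poly(\hat{G})$ is dense in the reduced $C^*$-algebra $C^*_\red(G)$, and the
Haar state $h$ is faithful on $C^*_\red(G)$. If $\epsilon$ denotes the counit, the characters
$\chi_t \in \Poly(\hat{G})$ satisfy
$$
\chi_{t^{\otimes n}} = \chi_t^n, \qquad \chi_{\overline{t}} = \chi_t^*, \qquad
\epsilon(\chi_t) = \dim(t), \qquad h(\chi_t) = \dim \Fix(t).
$$
For these facts see \cite[Chapter 1]{NT} and \cite[Section 2]{BMT}. Finally, $G$ is \emph{amenable}
iff $\epsilon$ extends to a $*$-homomorphism $C^*_\red(G) \rightarrow \mathbb{C}$. This is the
characterisation given in \cite[Section 2]{Voigt}, and by \cite{Tomatsu} it is equivalent to the
existence of an invariant mean.

The following lemma is the easy half of the quantum Kesten criterion, compare \cite{Banica},
\cite{Kyed}.

\begin{lemma} \label{lemkesten}
Let $G$ be an amenable discrete quantum group and let $t \in \Corep(G)$ satisfy
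$\overline{t} \cong t$. If $r > 0$ is such that $\dim \Fix(t^{\otimes n}) \leq r^n$ for all
$n \geq 1$, then $\dim(t) \leq r$.
\end{lemma}

\begin{proof}
The element $\chi_t \in C^*_\red(G)$ is self-adjoint. Since $h$ is faithful, the spectral measure of
$\chi_t$ with respect to $h$ has the whole spectrum as its support. As $*$-homomorphisms are
contractive, we get
\[
\dim(t) = \epsilon(\chi_t) \leq \|\chi_t\| = \lim_{n \to \infty} h(\chi_t^{2n})^{1/2n} \leq r.
\qedhere
\]
\end{proof}

\section{A quaternionic quantum permutation} \label{secsigma}

Let $\Quat$ be the real algebra of quaternions, with conjugation $a \mapsto a^*$ and multiplicative
norm $|a|$. Our set of four points will be its standard basis
$$
D = \{1,i,j,k\}.
$$
The elements of $D$ commute up to sign and square to $\pm 1$, so that $zdz = \pm d$ for all
$z,d \in D$. We regard the complex algebra
$\HH = \mathbb{C} \otimes_{\mathbb{R}} \Quat \cong M_2(\mathbb{C})$ as a Hilbert space with
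orthonormal basis $D$. Put $q = i+j+k$, and for $x,y \in D$ define
$$
u_{xy} = \text{the orthogonal projection of } \HH \text{ onto } \mathbb{C}\, xqy.
$$

\begin{lemma} \label{lemsigma}
The pair $\sigma = (\HH,u)$ is a quantum permutation of $D$ of dimension $4$, and
$\overline{\sigma} \cong \sigma$.
\end{lemma}

\begin{proof}
Multiplication by a nonzero quaternion, on either side, preserves orthogonality in $\Quat$. Hence
the four vectors $xqy$ form an orthogonal basis of $\HH$ if one of $x,y$ is fixed and the other runs
through $D$. This gives the first claim.

The $(x,y)$-entry of $\overline{\sigma}$ is the projection onto the line spanned by
$\overline{yqx}$. The unitary $\overline{\HH} \rightarrow \HH$ determined by
$\overline{d} \mapsto d^*$ for $d \in D$ maps this vector to $(yqx)^* = \pm xqy$. It therefore
intertwines $\overline{\sigma}$ and $\sigma$.
\end{proof}

For $n \geq 1$ and $\dd = (d_1,\dots,d_{n-1}) \in D^{n-1}$ consider the word
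$$
w_\dd = q\, d_1\, q\, d_2 \cdots q\, d_{n-1}\, q \in \Quat,
$$
which contains $n$ factors $q$. Let us call $\dd$ \emph{closed} if $w_\dd$ is a scalar multiple of
an element of $D$, and write $N_n$ for the number of closed tuples in $D^{n-1}$.

\begin{lemma} \label{lemfix}
For all $n \geq 1$ we have $\dim \Fix(\sigma^{\otimes n}) \leq N_n$.
\end{lemma}

\begin{proof}
For $\dd \in \HH^{n-1}$ define a linear map $T_\dd: \HH^{\otimes n} \rightarrow \HH$ by
$$
T_\dd(a_1 \otimes \cdots \otimes a_n) = a_1 d_1 a_2 d_2 \cdots a_{n-1} d_{n-1} a_n.
$$
A vector $\xi \in \HH^{\otimes n}$ is determined by the elements $T_\dd \xi$ for $\dd \in D^{n-1}$.
Indeed, by multilinearity these determine $T_\dd \xi$ for all $\dd \in \HH^{n-1}$. If $E_{rs}$ are
the matrix units of $\HH \cong M_2(\mathbb{C})$, then the coefficient of
$E_{r_1 s_1} \otimes \cdots \otimes E_{r_n s_n}$ in $\xi$ is the $(r_1,s_n)$-entry of $T_\dd \xi$ for
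$\dd = (E_{s_1 r_2},\dots,E_{s_{n-1} r_n})$.

Now let $\xi \in \Fix(\sigma^{\otimes n})$ and $\dd \in D^{n-1}$. For each $x \in D$ the vector $\xi$
lies in the range of the $(x,x)$-entry of $\sigma^{\otimes n}$, so it is a linear combination of the
vectors
$$
xqz_1 \otimes z_1 q z_2 \otimes \cdots \otimes z_{n-1} q x, \qquad z_1,\dots,z_{n-1} \in D.
$$
Since $z_m d_m z_m = \pm d_m$, each of these is mapped to $\pm x w_\dd x$ by $T_\dd$. Thus
$$
T_\dd \xi \in \mathbb{C}\, x w_\dd x \qquad \text{for all } x \in D.
$$
Taking $x = 1$ gives $T_\dd \xi \in \mathbb{C} w_\dd$. If $T_\dd \xi \neq 0$, it follows moreover
that $w_\dd$ is a joint eigenvector of the maps $a \mapsto iai$ and $a \mapsto jaj$. These act on
$1,i,j,k$ by the four distinct pairs of signs $(-,-),(-,+),(+,-),(+,+)$, so $\dd$ must be closed.

Consequently $\xi \mapsto (T_\dd \xi)_\dd$ embeds $\Fix(\sigma^{\otimes n})$ into the direct sum of
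the lines $\mathbb{C} w_\dd$ over all closed $\dd$.
\end{proof}

\section{Non-amenability} \label{secmain}

It remains to count the closed tuples. Let $\Lambda \subset \Quat$ be the ring of quaternions with
integer coordinates. For nonzero $w \in \Lambda$ we write $c(w)$ for the greatest common divisor of
its four coordinates. Note that $c(w)$ divides $c(wv)$ for all nonzero $v \in \Lambda$, and that
$c(wd) = c(w)$ for $d \in D$.

\begin{lemma} \label{lemcount}
For all $n \geq 1$ we have $N_n \leq (2\sqrt{3})^n$.
\end{lemma}

\begin{proof}
We claim that every nonzero $w \in \Lambda$ satisfies
\begin{equation} \label{eqstep}
\sum_{d \in D} c(wdq) \leq 6\, c(w).
\end{equation}
After dividing $w$ by $c(w)$ we may assume $c(w) = 1$. By \eqref{eqq} we have $(wdq)q = -3wd$, so
each $c(wdq)$ equals $1$ or $3$. Suppose that the value $3$ occurs for two distinct elements
$d,d' \in D$, and write $d' = \pm de$ with $e \in \{i,j,k\}$. Using \eqref{eqq} again, we find that
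$$
-2wd = (wdq)e + wdeq \in 3\Lambda,
$$
which contradicts $c(wd) = 1$. The sum in \eqref{eqstep} is therefore at most $3+1+1+1$, as claimed.

Starting from $c(q) = 1$ and applying \eqref{eqstep} repeatedly, we obtain
$$
\sum_{\dd \in D^{n-1}} c(w_\dd) \leq 6^{n-1}.
$$
If $\dd$ is closed then $w_\dd$ has only one nonzero coordinate, and so
$c(w_\dd) = |w_\dd| = |q|^n = 3^{n/2}$. Hence $N_n \leq 6^{n-1}/3^{n/2} \leq (2\sqrt{3})^n$.
\end{proof}

Putting the lemmas together yields Voigt's theorem, for all sets at once.

\begin{theorem} \label{thmmain}
The discrete quantum group $\Sigma_4^+$ is non-amenable. More generally, $\Sigma^+(X)$ and
$\Sym^+(X)$ are non-amenable for every set $X$ with at least four elements.
\end{theorem}

\begin{proof}
Identify $D$ with a subset of $X$, and extend $\sigma$ to $X$ by setting $u_{xy} = \delta_{xy}1$
whenever $x$ or $y$ lies outside $D$. Such extensions are compatible with tensor products and
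conjugates, and they do not change the intertwiners. We may thus view $\sigma$ as an object of
$\Corep(G)$, where $G$ is $\Sigma^+(X)$ or $\Sym^+(X)$. It is self-conjugate of dimension $4$ by
Lemma \ref{lemsigma}, and Lemmas \ref{lemfix} and \ref{lemcount} give
$\dim \Fix(\sigma^{\otimes n}) \leq (2\sqrt{3})^n$ for all $n \geq 1$. If $G$ were amenable, Lemma
\ref{lemkesten} would imply $4 \leq 2\sqrt{3}$, which is false.
\end{proof}

The same proof applies to every quantum subgroup $G$ of $\Sym^+(X)$ for which $\sigma$ belongs to
$\Corep(G)$. In particular, the countable quantum subgroup generated by $\sigma$ is already
non-amenable.

\end{document}
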